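\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\vir}{^{\mathrm{vir}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rim}{rim}
\DeclareMathOperator{\ev}{ev}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\begin{document}

\title[Gromov-Witten theory of noncommutative surfaces]
{Gromov-Witten theory of noncommutative rational surfaces
at roots of unity}
\author{Claude}
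\date{Autonomous unpublished manuscript}

\begin{abstract}
A Sklyanin plane which is finite over its center is described by a Brauer
class on a root stack of $\PP^2$, and therefore has gerbe-twisted
Gromov-Witten invariants. We prove that after an explicit rescaling they
agree, in all genera, with the invariants of the commutative plane. The same
holds for maximal orders ramified along a smooth anticanonical curve on
$\PP^1\times\PP^1$, or on the blowup of $\PP^2$ at any number of points of a
smooth cubic.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{PRY}, J. Pan, Y. Ruan and X. Yin twisted the Gromov-Witten
invariants of an orbifold by a flat gerbe, weighting each stable map by its
holonomy. Their construction applies to a basic class of noncommutative
surfaces, for the following reasons.
\begin{enumerate}
\item[N1.] The projective plane moves in a flat family of noncommutative
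planes, given by the Sklyanin algebras. They depend on an elliptic curve and
a translation of it.
\item[N2.] When the translation has finite order, the algebra is finite over
its center \cite{ATV}. The noncommutative plane is then a maximal order on
$\PP^2$, ramified with some index $n$ along a smooth cubic $E$ \cite{Art}.
\item[N3.] Such an order is Morita equivalent to an Azumaya algebra on the
$n$-th root stack of $\PP^2$ along $E$ \cite{FIOS, BBG}, and the Brauer class
of this algebra is represented by a flat gerbe $\alpha$.
\end{enumerate}
Thus a dense set of members of the family in N1 have Gromov-Witten
invariants. One expects curve counts to be constant in a family, and mirror
symmetry points the same way: by \cite{AKO}, noncommutative deformations of
a del Pezzo surface change the symplectic form of the mirror but not its
superpotential. However, the usual deformation invariance says nothing
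here, since root stacks of different orders are not deformations of one
another.

We shall show that the invariants are nevertheless constant. Let $S$ be
$\PP^1\times\PP^1$ or the blowup of $\PP^2$ at $r\geq0$ distinct points of a
smooth cubic, let $E\subset S$ be a smooth anticanonical curve as in
Definition \ref{def:pair}, and let $\cX$ be the $n$-th root stack of $S$
along $E$. Every del Pezzo surface occurs. We prove the following.
\begin{enumerate}
\item[R1.] The group $H_2(\cX;\ZZ)$ consists of pairs $(\beta,L)$, where
$\beta\in\Pic S$ and $L$ is an $n$-th root of $\beta|_E$
({\bf Proposition \ref{prop:H2}}). Its torsion subgroup is $E[n]$. The gerbes
of maximal orders with ramification index $n$ are the characters $\alpha$ of
$H_2(\cX;\ZZ)$ whose restriction to $E[n]$ has order $n$.

\item[R2.] For such $\alpha$, the twisted Gromov-Witten classes
$I^\alpha_{g,m,\beta}$ vanish unless $\beta$ is divisible by $n$
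({\bf Proposition \ref{prop:div}}), and they obey the gluing formula of the
surface $S$ ({\bf Proposition \ref{prop:glue}}).

\item[R3.] In every genus, and for all $\gamma_i\in H^{2d_i}(S)$, we have
({\bf Theorem \ref{thm:main}})
\begin{equation}\label{eqn:intro}
I^\alpha_{g,m,nb}(\gamma_1,\dots,\gamma_m)
=\epsilon(b)\,n^{2g-2+\sum d_i}\,I^S_{g,m,b}(\gamma_1,\dots,\gamma_m)
\end{equation}
in $H^*(\Mbar_{g,m})$. Here $I^S$ denotes the ordinary Gromov-Witten classes
of $S$, and $\epsilon$ is an explicit character of $\Pic S$.

\item[R4.] In genus zero, \eqref{eqn:intro} is an identity between numbers
of curves ({\bf Corollary \ref{cor:count}}). For example, let $n$ be prime,
and consider the rational plane curves of degree $nd$ through $3d-1$ general
points which have $3d$ contacts of order $n$ with a smooth cubic. The sum of
the contact points is linearly equivalent to $dH+\eta$, where $H$ is a line
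section and $\eta\in E[n]$. If $R_\eta$ is the number of curves with a given
$\eta$, then
\begin{equation}\label{eqn:plane}
R_0-R_\eta=(-1)^{(n-1)d}\,n^{6d-4}N_d\qquad(\eta\neq0),
\end{equation}
where $N_d=1,1,12,620,\dots$ are Kontsevich's numbers.
\end{enumerate}

To our knowledge, the twisted invariants of these orders had not been
computed before, even in genus zero. The closest earlier work is of two
kinds. Cadman \cite{Cad} and Cadman and Chen \cite{CC} studied the
\emph{untwisted} genus zero invariants of root stacks of $\PP^2$. They
related them to counts of curves tangent to a cubic and computed them by the
WDVV equations. In the setting of R4 this gives the sum $\sum_\eta R_\eta$.
The dependence on a torsion point is the subject of N. Takahashi's
conjecture, proved by Bousseau \cite{Bou}, which concerns plane curves with
a single point of contact. Refinements of this type go back to the rim tori
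of Ionel and Parker \cite{IP}. Blomme and Carocci developed them
algebraically as correlated invariants \cite{BC1}, and proved a multiple
cover formula for the target $E\times\PP^1$ \cite{BC2}.

Our proof does not evaluate the twisted invariants one by one. Translations
of $E$ make the contributions of twisted nodes cancel, and also those of
classes not divisible by $n$. What remains satisfies the same equations as
the Gromov-Witten theory of $S$. The recursion of G\"ottsche and
Pandharipande \cite{GP} and Teleman's theorem \cite{Tel} then reduce
\eqref{eqn:intro} to the covers of an exceptional curve and of a ruling.
We do not treat singular ramification curves, or noncommutative surfaces
which are not finite over their centers.

Section \ref{sec:pre} fixes notation and states the results we quote. We
prove R1 in Section \ref{sec:H2}, and R2 in Sections \ref{sec:def} and
\ref{sec:glue}. Section \ref{sec:rational} studies rational curves on $\cX$.
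The proof of R3 is completed in Section \ref{sec:inv}. Section
\ref{sec:count} contains R4 and three direct checks of the formula.

\section{Notation and Known Results}\label{sec:pre}

We work over $\CC$. Homology has integer coefficients and cohomology has
complex coefficients, unless others are indicated. The homology of a stack
is that of its classifying space.

\subsection{Pairs and Root Stacks}

\begin{defi}[pairs]\label{def:pair}
A \emph{pair} $(S,E)$ is one of the following.
\begin{enumerate}
\item[(a)] $S$ is the blowup of $\PP^2$ at $r\geq0$ distinct points
$p_1,\dots,p_r$ of a smooth cubic, and $E$ is the proper transform of the
cubic.
\item[(b)] $S=\PP^1\times\PP^1$, and $E$ is a smooth curve of bidegree
$(2,2)$.
\end{enumerate}
\end{defi}

We identify $H_2(S)$ with $\Pic S$, and write Picard groups additively. In
case (a), $H$ is the class of a line and $e_1,\dots,e_r$ are the exceptional
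curves. The group of $n$-torsion points of $\Pic E$ is denoted by $E[n]$.

Fix $n\geq1$. Let $\pi:\cX\to S$ be the $n$-th root stack along $E$, and let
$\cE\subset\cX$ be the smooth divisor with $\pi^*E=n\cE$. Then $\cE$ is a
$\mu_n$-gerbe over $E$, and $\pi$ is an isomorphism over $U=S\setminus E$.
Pullback identifies $H^*(S)$ with $H^*(\cX)$, together with the Poincar\'e
pairings. Since $E$ is anticanonical, $c_1(\cX)=E/n$.

\subsection{Twisted Stable Maps}\label{sec:AGV}

Let $\Mbar_{g,m}(\cX,\beta)$ be the stack of twisted stable maps of class
$\beta\in\Pic S$ whose $m$ markings are \emph{untwisted}. The nodes of the
domain may be twisted, but only if they map to $\cE$. We use the following
facts from \cite{AGV}.
\begin{enumerate}
\item[F1.] There is a deformation invariant virtual class of dimension
$g-1+m+E\cdot\beta/n$.
\item[F2.] The map forgetting an untwisted marking is the universal curve,
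and the virtual class pulls back to the virtual class.
\item[F3.] The rigidified inertia stack has components $\cX_j$,
$j\in\ZZ/n$, where $\cX_0=\cX$ and the others are \'etale gerbes over $E$.
Let $\iota:\Mbar_G\to\Mbar_{g,m}$ be the gluing map of a stable graph $G$
with one edge. Let $\cK_j$ be the stack of twisted stable maps of total class
$\beta$ from curves of the type obtained by cutting this edge, the two new
markings being of types $j$ and $-j$. Let
$\Delta_j:\cX_j\to\cX_j\times\cX_{-j}$ be the diagonal, followed by
inversion in the second factor. Then
\begin{equation}\label{eqn:AGV}
\iota^![\Mbar_{g,m}(\cX,\beta)]\vir
=\sum_{j\in\ZZ/n}c_j\,\mathrm{gl}_*\,\Delta_j^![\cK_j]\vir
\end{equation}
on $\Mbar_G\times_{\Mbar_{g,m}}\Mbar_{g,m}(\cX,\beta)$. Here $\mathrm{gl}$
glues the two markings, the constant $c_j$ depends only on $j$, and $c_0=1$.
\end{enumerate}

\subsection{Reconstruction from Genus Zero}

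By a \emph{Gromov-Witten system} on $S$ we mean a collection of linear maps
$$
J_{g,m,b}:H^*(S)^{\otimes m}\longrightarrow H^*(\Mbar_{g,m}),
\qquad 2g-2+m>0,\quad b\in\Pic S,
$$
with the following properties. The map $J_{g,m,b}$ is zero unless $b=0$ or
$b$ has an effective positive multiple. The map $J_{0,3,0}$ is the triple
intersection form. Finally, the symmetry, splitting, genus reduction, unit,
divisor and degree axioms of \cite{KM} hold, with the pairing and the first
Chern class of $S$. The ordinary Gromov-Witten classes $I^S$ form such a
system.

If $E\cdot b\geq1$, let $N_J(b)$ be the genus zero invariant of $J$ in class
$b$ with $E\cdot b-1$ point insertions. When there are fewer than three
points, it is defined by the divisor axiom. We put $N_J(b)=0$ for
$E\cdot b\leq0$, and write $N^S(b)$ for the numbers of $I^S$.

\begin{prop}[Teleman, Bayer]\label{prop:Tel}
If $J$ is a Gromov-Witten system on $S$ and $N_J=N^S$, then $J=I^S$.
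\end{prop}

\begin{proof}
Teleman's theorem \cite[Theorem 1]{Tel} states that a homogeneous semisimple
cohomological field theory with flat unit is determined by its Frobenius
algebra and its Euler vector field. We apply it over an algebraic closure of
the fraction field of $\Lambda[[y]]$, where $\Lambda$ is the Novikov ring of
the classes $b$ allowed above. This field is abstractly isomorphic to $\CC$.
Put
$$
J^y_{g,m}(\gamma_1,\dots,\gamma_m)=\sum_{b}\sum_{k\geq0}Q^b\frac{y^k}{k!}\,
(\mathrm{ft}_k)_*J_{g,m+k,b}(\gamma_1,\dots,\gamma_m,\pt,\dots,\pt),
$$
where $\mathrm{ft}_k$ forgets the last $k$ markings. This is a cohomological
field theory with flat unit. By the degree and divisor axioms, it is
homogeneous for the Euler field of the quantum cohomology of $S$.

The Frobenius algebra of $J^y$ depends only on the numbers $N_J(b)$, so it is
the big quantum cohomology of $S$ at the generic point. This algebra is
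semisimple. For $\PP^2$ and $\PP^1\times\PP^1$ the small quantum cohomology
is already semisimple, and generic semisimplicity is preserved by blowing up
points \cite[Theorem 3.1.1]{Bay}. Hence $J^y=(I^S)^y$. Now take the
coefficient of $Q^by^0$.
\end{proof}

\section{Curve Classes on the Root Stack}\label{sec:H2}

In this section we compute $H_2(\cX)$, and attach an element of it to each
twisted stable map.

\subsection{The Second Homology Group}

For a loop $c$ in $E$, the \emph{rim torus} $\rim(c)\in H_2(U)$ is the
boundary of the normal disc bundle of $E\subset S$ restricted to $c$. We
use the same symbol for its image in $H_2(\cX)$.

\begin{prop}\label{prop:H2}
There is a homomorphism $\tau:H_2(\cX)\to\Pic E$, varying continuously with
the pair, such that
\begin{equation}\label{eqn:H2}
(\pi_*,\tau):H_2(\cX)\longrightarrow
\{(\beta,L)\in\Pic S\times\Pic E\mid nL=\beta|_E\}
\end{equation}
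is an isomorphism. It has the following properties.
\begin{enumerate}
\item The map $c\mapsto\tau(\rim(c))$ induces an isomorphism
$H_1(E;\ZZ/n)\cong E[n]$.
\item If $f:C\to\cX$ is a holomorphic map from a smooth projective curve,
transverse to $\cE$, then $\tau(f_*[C])$ is the class of the sum of the
images in $E$ of the points of $f^{-1}(\cE)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\cX=[V/\CC^*]$ with $V$ smooth. The smooth variety
$V\times_{\CC^*}(\CC^3\setminus0)$ has the same homology as $\cX$ in degrees
at most $3$, so the usual transversality arguments apply to $\cX$. In
particular $H_2(\cX)$ is the bordism group of closed oriented surfaces
mapping to $\cX$.

Let $\theta$ be a nonzero meromorphic $2$-form on $S$ with polar divisor $E$.
Let $\omega$ be the multiple of its residue for which
$\int_{\rim(c)}\theta=\int_c\omega$. We use $\omega$ to identify $\Pic^0E$
with $\CC$ modulo periods. For a smooth map $f:\Sigma\to\cX$ transverse to
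$\cE$, let $D_f$ be the divisor on $E$ formed by the intersection points,
counted with signs. Define
\begin{equation}\label{eqn:tau}
\tau(f)=[D_f]-\frac1n\int_\Sigma f^*\pi^*\theta\ \in\Pic E.
\end{equation}
The integral converges, because $\pi^*\theta$ has a simple pole along $\cE$.

Suppose $f$ extends over a compact oriented $3$-manifold $W$ bounding
$\Sigma$, transversely to $\cE$. The preimage of $\cE$ in $W$ gives a
$1$-chain $\gamma$ in $E$ with $\partial\gamma=D_f$, so that
$[D_f]=\int_\gamma\omega$. The residue of $\pi^*\theta$ is $n$ times that of
$\theta$. Stokes' theorem on the complement of a thin tube around this
preimage therefore gives $\int_\Sigma f^*\pi^*\theta=n\int_\gamma\omega$.
Thus $\tau(f)=0$, and $\tau$ is well defined on $H_2(\cX)$.

Continuity in the pair is clear from \eqref{eqn:tau}. Property (1) follows
from $\tau(\rim(c))=-\frac1n\int_c\omega$. Property (2) holds because
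$\theta$ vanishes on holomorphic curves.

Let $\tau_1$ be the map $\tau$ for $n=1$. Smooth curves transverse to $E$
generate $\Pic S$, so (2) gives $\tau_1(\beta)=\beta|_E$. For general $n$,
deform $f$ so that near each intersection point $\pi f$ has the form
$z\mapsto z^n$ or $z\mapsto\bar z^n$, with values in a holomorphic disc
transverse to $E$. Perturbing $\pi f$ inside these discs makes it transverse
to $E$, with intersection divisor $nD_f$, and does not change the integral
of $\theta$. Hence $n\tau(x)=\tau_1(\pi_*x)=(\pi_*x)|_E$.

Finally, as $\pi^*E=n\cE$, the Gysin sequences of $\cE$ and $E$ fit into a
commutative diagram
$$
\begin{CD}
H_1(\cE)@>>>H_2(U)@>>>H_2(\cX)@>{\cdot\,\cE}>>\ZZ@>>>H_1(U)\\
@V{n\pi_*}VV @| @V{\pi_*}VV @V{n}VV @|\\
H_1(E)@>{\rim}>>H_2(U)@>>>H_2(S)@>{\cdot\,E}>>\ZZ@>>>H_1(U).
\end{CD}
$$
It shows that the image of $\pi_*$ consists of the classes $\beta$ with
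$n\mid E\cdot\beta$, and that its kernel consists of rim tori. Since
$H_1(\cE)\to H_1(E)$ is onto, $n\rim(c)=0$ in $H_2(\cX)$. By (1), $\tau$ maps
the kernel isomorphically to $E[n]$. So \eqref{eqn:H2} is bijective.
\end{proof}

From now on we identify the two sides of \eqref{eqn:H2}.

\subsection{The Class of a Twisted Stable Map}\label{sec:class}

Let $f:\cC\to\cX$ be a twisted stable map with untwisted markings. A node of
$\cC$ has a chart $[\{uv=0\}/\mu_k]$. Replace it by the annulus
$\{uv=\delta\}/\mu_k$, for small $\delta\neq0$. Doing this at every node
gives a closed oriented surface $\Sigma$. Collapsing the vanishing circles
gives a continuous map of stacks $\Sigma\to\cC$. We define the \emph{class}
of $f$ to be the image of $[\Sigma]$ in $H_2(\cX)$. It does not depend on the
parameters $\delta$, as they vary in a connected set.

The class is locally constant in families. Indeed, over a small neighborhood
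of a point the total space retracts onto the central fiber, and the
retraction carries the surface $\Sigma$ of a nearby fiber to that of the
central one. So $\Mbar_{g,m}(\cX,\beta)$ is the disjoint union of open and
closed substacks $\Mbar_{g,m}(\cX,x)$, indexed by the classes $x$ with
$\pi_*x=\beta$.

\section{Definition of Twisted Gromov-Witten Classes}\label{sec:def}

\subsection{Refined and Twisted Classes}

Let $\rho$ be the map to $\Mbar_{g,m}$, and let $\ev_i$ be the evaluation
maps to $S$. For $x\in H_2(\cX)$ put
$$
I_{g,m,x}(\gamma_1,\dots,\gamma_m)=
\rho_*\Bigl(\prod_i\ev_i^*\gamma_i\cap[\Mbar_{g,m}(\cX,x)]\vir\Bigr)
\in H^*(\Mbar_{g,m}).
$$
A flat gerbe on $\cX$ is a class in $H^2(\cX;\CC^*)$, that is, a character
$\alpha$ of $H_2(\cX)$. Its holonomy on a stable map of class $x$ is
$\alpha(x)$.

\begin{defi}[twisted classes]
The \emph{twisted Gromov-Witten classes} of $(\cX,\alpha)$ are
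$$
I^\alpha_{g,m,\beta}=\sum_{\pi_*x=\beta}\alpha(x)\,I_{g,m,x}.
$$
We call $\alpha$ \emph{primitive} if $\chi=\alpha|_{E[n]}$ has order $n$.
\end{defi}

We explain how this matches N3; the proofs do not depend on this paragraph.
Since $H^2(\cX,\cO)=0$, the Brauer group of $\cX$ is dual to the torsion
subgroup of $H_2(\cX)$, and the Brauer class of $\alpha$ is $\chi$. By
Proposition \ref{prop:H2}(1), $\chi$ defines a cyclic \'etale cover of $E$.
This is the ramification of the Brauer class in the sense of Artin and
Mumford \cite{AM}. So $\alpha$ is primitive exactly when the corresponding
maximal orders have ramification index $n$. In \cite{PRY}, the $j$-th twisted
sector contributes to the state space the cohomology of $E$ with
coefficients in the local system $\chi^j$. For primitive $\alpha$ and
$j\neq0$ this is zero. The classes $I^\alpha$ are therefore the whole twisted
theory.

Our main result is the following.

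\begin{theo}[invariance under noncommutative deformation]\label{thm:main}
Let $(S,E)$ be a pair, let $n\geq1$, and let $\alpha$ be primitive. Then
$I^\alpha_{g,m,\beta}=0$ unless $\beta\in n\Pic S$. For $b\in\Pic S$ and
$\gamma_i\in H^{2d_i}(S)$,
$$
I^\alpha_{g,m,nb}(\gamma_1,\dots,\gamma_m)
=\epsilon(b)\,n^{2g-2+\sum d_i}\,I^S_{g,m,b}(\gamma_1,\dots,\gamma_m),
$$
where $\epsilon(b)=(-1)^{(n-1)E\cdot b}\,\alpha(nb,\,b|_E)$.
\end{theo}

For the rest of the paper $\alpha$ is primitive. This hypothesis will be
used only in the following form.

\begin{lemm}\label{lem:cancel}
Let $F$ be a function on $\{x\mid\pi_*x=\beta\}$ with values in a complex
vector space. If $F$ is invariant under translation by $jE[n]$ for an
integer $j$ not divisible by $n$, then $\sum_x\alpha(x)F(x)=0$.
\end{lemm}

\begin{proof}
As $\chi^j\neq1$, the sum of $\alpha$ over each coset of $jE[n]$ is zero.
\end{proof}

\subsection{Divisibility of the Curve Class}\label{sec:div}

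We deform a pair while keeping the curve $E$ fixed. A pair of type (a) is
given by a line bundle $A\in\Pic^3E$, which embeds $E$ in a plane, and
distinct points $p_1,\dots,p_r\in E$. A pair of type (b) is given by distinct
line bundles $A_1,A_2\in\Pic^2E$. In both cases these data form a smooth
connected variety $B$ carrying a family of pairs. The monodromy of this
family on $H^*(S)$ is trivial.

\begin{prop}\label{prop:div}
If $\beta\notin n\Pic S$, then $I^\alpha_{g,m,\beta}=0$.
\end{prop}

\begin{proof}
Let $j$ be the largest integer dividing $\beta$ in $\Pic S$, so that
$n\nmid j$. In case (a), write $\beta=dH-\sum a_ie_i$. Then
$j=\gcd(d,a_1,\dots,a_r)$ and $\beta|_E=dA-\sum a_ip_i$.

Let $c\in H_1(E)$. Each of $A,p_1,\dots,p_r$ can be moved around a loop of
class $c$ while the others stay fixed. A suitable combination of these loops
moves $\beta|_E$ around a loop of class $jc$. An $n$-th root $L$ of
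$\beta|_E$, followed continuously, returns to $L$ plus the torsion point
$jc/n$. By the continuity of $\tau$ and deformation invariance,
$I_{g,m,(\beta,L)}$ is invariant under translation of $L$ by $jE[n]$. Lemma
\ref{lem:cancel} now applies. Case (b) is the same, with
$\beta|_E=d_1A_1+d_2A_2$.
\end{proof}

\section{The Gluing Formula}\label{sec:glue}

In this section we show that twisted nodes make no contribution to the
gluing formula. Let $\sum_aT_a\otimes T^a$ be the class of the diagonal of
$S$.

\begin{prop}[gluing formula]\label{prop:glue}
Let $\iota$ be the gluing map of a stable graph with one edge. If the edge
is a loop, then
$$
\iota^*I^\alpha_{g,m,\beta}(\gamma)
=\sum_aI^\alpha_{g-1,m+2,\beta}(\gamma,T_a,T^a).
$$
If it joins vertices of genera $g_1,g_2$, carrying $m_1,m_2$ insertions
$\gamma',\gamma''$, then
$$
\iota^*I^\alpha_{g,m,\beta}(\gamma',\gamma'')
=\sum_{\beta_1+\beta_2=\beta}\sum_a
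I^\alpha_{g_1,m_1+1,\beta_1}(\gamma',T_a)\otimes
I^\alpha_{g_2,m_2+1,\beta_2}(\gamma'',T^a).
$$
\end{prop}

\begin{proof}
Restrict \eqref{eqn:AGV} to the locus where the glued map has class $x$, cap
with the insertions, and push forward to $\Mbar_G$. This gives
$$
\iota^*I_{g,m,x}(\gamma)=\sum_{j\in\ZZ/n}F_j(x).
$$
When $j=0$ the node is untwisted, and the class of the glued map is the sum
of the classes of the pieces. As $\alpha$ is a character,
$\sum_x\alpha(x)F_0(x)$ is the right hand side of the formula to be proved.
By Lemma \ref{lem:cancel}, it remains to show that $F_j$ is invariant under
$jE[n]$ for $j\neq0$.

Fix $j\neq0$. Take a point of $\cK_j$, and let $y,y'\in E$ be the images of
its two twisted markings. Smooth the nodes as in Section \ref{sec:class},
and take the real oriented blowup at the two twisted markings. We obtain a
surface in $\cX$ with two boundary circles. They lie in the fibers $B\mu_n$
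of $\cE\to E$ over $y$ and $y'$, where they represent $j$ and $-j$.

Given a path $\lambda$ from $y$ to $y'$, join the two circles by a cylinder
in $\cE$ formed by a family of loops in the fibers over $\lambda$. Let
$x(\lambda)\in H_2(\cX)$ be the class of the resulting closed surface. It
does not depend on the cylinder, because $H_2(B\mu_n)=0$. If $\lambda'$ is
another path, then $x(\lambda')-x(\lambda)$ is the class of the torus swept
out by the loop $j\in\pi_1(B\mu_n)$ over the loop $\lambda'-\lambda$. A
meridian of $E$ in $U$ retracts to the generator of $\pi_1(B\mu_n)$. Hence
\begin{equation}\label{eqn:path}
x(\lambda')=x(\lambda)\pm j\,\rim(\lambda'-\lambda),
\end{equation}
with a fixed sign.

Let $P$ be the space of pairs $(\lambda,x)$, where $\lambda$ is a path in $E$
and $\pi_*x=\beta$, modulo the relation
$(\lambda,x)\sim(\lambda',x\pm j\rim(\lambda'-\lambda))$ for paths with the
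same endpoints. The endpoints make $P$ a finite covering space of
$E\times E$. By \eqref{eqn:path}, the evaluation map $\cK_j\to E\times E$
has a continuous lift
$$
\phi:\cK_j\longrightarrow P,\qquad \phi=(\lambda,x(\lambda)).
$$
The preimage in $P$ of the diagonal of $E$ is the disjoint union of the
curves
$$
D_x=\{(\lambda,x)\mid\lambda\text{ is constant}\}\cong E,
\qquad \pi_*x=\beta.
$$
A glued map has class $x$ exactly when it comes from a point of
$\phi^{-1}(D_x)$. Since $\cX_j\to E$ is an \'etale gerbe, it follows that
$F_j(x)$ is a constant independent of $x$ times the pushforward to $\Mbar_G$
of
\begin{equation}\label{eqn:Fj}
\phi^*[D_x]\cup\prod_i\ev_i^*\gamma_i\cap[\cK_j]\vir,
\qquad [D_x]\in H^2(P).
\end{equation}

Now let $c:[0,1]\to\Pic^0E$ be a loop at the origin. For $s\in[0,1]$ and
$y\in E$, let $\lambda_{y,s}$ be the path $u\mapsto y+c(su)$. The maps
$y\mapsto(\lambda_{y,s},x)$ form a homotopy in $P$ from $D_x$ to
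$D_{x\mp j\rim(c)}$. These two curves therefore have the same class. By
\eqref{eqn:Fj} and Proposition \ref{prop:H2}(1), $F_j$ is invariant under
$jE[n]$.
\end{proof}

For $\gamma_i\in H^{2d_i}(S)$ we define
\begin{equation}\label{eqn:J}
J_{g,m,b}(\gamma_1,\dots,\gamma_m)=\epsilon(b)^{-1}\,n^{2-2g-\sum d_i}\,
I^\alpha_{g,m,nb}(\gamma_1,\dots,\gamma_m).
\end{equation}

\begin{coro}\label{cor:system}
The maps $J_{g,m,b}$ form a Gromov-Witten system on $S$.
\end{coro}

\begin{proof}
By Proposition \ref{prop:div}, only classes divisible by $n$ occur in
Proposition \ref{prop:glue}. The function $\epsilon$ is a character, and the
complex degrees of $T_a$ and $T^a$ add up to $2$. So the rescaling
\eqref{eqn:J} preserves both gluing formulas.

Forgetting a marking does not change the class of a map, so F2 gives the
unit and divisor axioms. In the latter, a divisor $\gamma$ contributes
$n^{-1}(\gamma\cdot nb)=\gamma\cdot b$. By F1 the virtual dimension in class
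$nb$ is $g-1+m+E\cdot b$, which is the degree axiom for $S$. Finally
$\Mbar_{0,3}(\cX,0)=\cX$, and all its points have class zero. So $J_{0,3,0}$
is the triple intersection form.
\end{proof}

We write $N(b)=N_J(b)$. If $t=E\cdot b\geq1$, then
\begin{equation}\label{eqn:N}
N(b)=(-1)^{(n-1)t}\,n^{4-2t}\sum_{\eta\in E[n]}\chi(\eta)
\int_{[\Mbar_{0,t-1}(\cX,(nb,\,b|_E+\eta))]\vir}\ \prod_{i=1}^{t-1}\ev_i^*\pt.
\end{equation}
In particular $N(b)$ is constant along the family $B$ of Section
\ref{sec:div}.

\section{Rational Curves on the Root Stack}\label{sec:rational}

In this section we describe the maps which contribute to \eqref{eqn:N}, and
compute the few values of $N$ that will be needed.

\subsection{Image Cycles}

Let $\beta\in\Pic S$ satisfy $E\cdot\beta=nt$ with $t\geq1$. Let $\cZ_\beta$
be the constructible set of divisors $Z\in|\beta|$ such that all components
of $Z$ are rational curves, and $Z|_E=nD$ for an effective divisor $D$ on
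$E$.

Let $f:C\to S$ be the coarse map of a point of $\Mbar_{0,m}(\cX,\beta)$. No
component of $C$ dominates $E$. So a connected component $T$ of $f^{-1}(E)$
is a point or a contracted subcurve. We claim that
\begin{equation}\label{eqn:contact}
\parbox{0.8\textwidth}{\emph{the sum of the contact orders with $E$ of the
noncontracted branches meeting $T$ is divisible by $n$.}}
\end{equation}
Indeed, the part of the smoothing $\Sigma$ lying over a small neighborhood
of $T$ is a surface in $\cX$ with boundary in $U$, and the sum in question is
its intersection number with $\pi^*E=n\cE$. In particular
$f_*[C]\in\cZ_\beta$.

\begin{lemm}\label{lem:finite}
Let $q_1,\dots,q_{t-1}$ be general points of $S$.
\begin{enumerate}
\item Only finitely many $Z\in\cZ_\beta$ pass through all the $q_i$, and the
$q_i$ are smooth points of their supports.
\item Suppose $t\geq2$, and let $Z$ be one of these divisors. Then $D$
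consists of $t$ distinct points, and each irreducible component of $Z$ cuts
out on $E$ an integer multiple of $D$.
\end{enumerate}
\end{lemm}

\begin{proof}
We first show that $Z\mapsto D$ has finite fibers. Otherwise there is a
one-parameter family of irreducible rational curves meeting $E$ only in a
fixed finite set. After base change, it gives a dominant morphism
$\psi:\PP^1\times B'\to S$, where $B'$ is a smooth curve. After shrinking
$B'$, the support of $\psi^{-1}(E)$ is smooth. The form $\psi^*\theta$ has at
most logarithmic poles along it. Each of its components is contracted to a
point of $E$, so the residues vanish. Thus $\psi^*\theta$ is a nonzero
holomorphic $2$-form on $\PP^1\times B'$, which is impossible.

The divisor $D$ lies in one of the $n^2$ linear systems $|L|$ with
$nL=\beta|_E$. They have dimension $t-1$, so $\dim\cZ_\beta\leq t-1$. The set
of tuples $(Z,q_1,\dots,q_{t-1})$ with $q_i\in Z$ therefore has dimension at
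most $2t-2$. Its general fiber over $S^{t-1}$ is finite, and avoids any given
subset of dimension less than $2t-2$. This proves (1).

For (2) it is now enough to show that the unwanted $D$ lie in a proper
closed subset of $|L|$. This is clear for nonreduced $D$. If
$D=x_1+\dots+x_t$ is reduced, a component of $Z$ cuts out a divisor
$\sum a_ix_i$ with $0\leq a_i\leq n$. There are finitely many possibilities
for the class of the component, hence for the class of this divisor. If the
$a_i$ are not all equal, the map $(x_i)\mapsto\sum a_ix_i\in\Pic E$ is
nonconstant on the irreducible variety $\{\sum x_i=L\}\cong E^{t-1}$. So this
case imposes a proper closed condition on $D$.
\end{proof}

The next lemma is of the same kind as the enumerativity results of
\cite{CC}.

\begin{lemm}\label{lem:irr}
Suppose that $t\geq2$ and that every curve in $S$ meets $E$. Consider the
fiber of $\ev:\Mbar_{0,t-1}(\cX,\beta)\to S^{t-1}$ over a general point. Each
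map in this fiber has domain $\PP^1$, and its coarse map $f$ satisfies
$$
f^*E=n(z_1+\dots+z_t),\qquad f(z_1),\dots,f(z_t)\text{ distinct}.
$$
The fiber is finite, and each of its points contributes $1$ to the virtual
count. If $t\geq3$, then $f$ is birational onto its image.
\end{lemm}

\begin{proof}
Let $f:C\to S$ be the coarse map, and write $D=x_1+\dots+x_t$. Call a
component of $C$ \emph{active} if it is not contracted. By Lemma
\ref{lem:finite}(2) and the hypothesis, the image of every active component
contains all the $x_i$.

The dual graph of $C$ is a tree. So there are an active component $C_1$ and a
point $y\in C_1$ such that any other active component is connected to $C_1$
through $y$. As $t\geq2$, we can choose $x_i\neq f(y)$, and then $z\in C_1$
over $x_i$. The connected component of $f^{-1}(E)$ containing $z$ meets no
active branch other than that of $C_1$ at $z$. By \eqref{eqn:contact}, the
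contact order at $z$ is a positive multiple of $n$. But the total contact
order over $x_i$ is $n$. So no other active component passes through $x_i$,
and $C_1$ is the only active component.

A maximal contracted subtree would meet $C_1$ once and carry at most one
marking, since the $q_i$ are distinct. This contradicts stability, so
$C=C_1$. The formula for $f^*E$ now follows from \eqref{eqn:contact}. The map
from $C$ to the normalization of its image is totally ramified at the $t$
points $z_i$, so it has degree one if $t\geq3$. In all cases an automorphism
fixes $z_1,z_2$ and the markings, and is therefore trivial.

Let $\tilde f:\PP^1\to\cX$ be the stable map itself. By generic smoothness,
applied to the strata of a smooth stratification of the moduli space, the
differential of $\ev$ is surjective at $\tilde f$. Hence $\tilde f^*T_\cX$ is
generated by global sections at the first marking. A bundle on $\PP^1$ with
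this property has $H^1=0$. So the moduli space is smooth of the expected
dimension $2t-2$ at $\tilde f$, and $\ev$ is \'etale there.
\end{proof}

\subsection{Blowups}

\begin{lemm}\label{lem:blowup}
Let $\sigma:S'\to S$ be the blowup of a general point $p\in E$. Then
$N(\sigma^*b)=N(b)$, where the left hand side is computed on $S'$ with the
same $\chi$.
\end{lemm}

\begin{proof}
Note that $(S',E)$ is a pair of type (a); if $S=\PP^1\times\PP^1$, it has
$r=2$. Put $\beta=nb$ and $t=E\cdot b$. We may assume $t\geq1$. Fix general
points $q_1,\dots,q_{t-1}$. By deformation invariance we may choose $p$
outside the finitely many divisors of Lemma \ref{lem:finite}(1).

Let $Z'\in\cZ_{\sigma^*\beta}$ pass through the $q_i$, and let
$Z=\sigma_*Z'$. The divisor $Z'-\sigma^*Z$ is a multiple of the exceptional
curve and has class zero, so it vanishes. Thus $Z|_E=Z'|_E$ and
$Z\in\cZ_\beta$. It follows that $Z$ misses $p$, and $Z'$ misses the
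exceptional curve. So on both sides, all stable maps through the $q_i$ take
values in the common open substack $\cX\setminus\pi^{-1}(p)$. The
obstruction theories agree there, and so do the values of $\tau$, by
\eqref{eqn:tau}.
\end{proof}

\subsection{Initial Values}

\begin{lemm}\label{lem:initial}
Let $(S,E)$ be of type \textup{(a)} with $r\geq1$. Then
\begin{enumerate}
\item $N(b)=0$ if $b\cdot e_i<0$ and $b\neq e_i$;
\item $N(H-e_1)=1$;
\item $N(e_i)=1$.
\end{enumerate}
\end{lemm}

\begin{proof}
Moving to a very general point of $B$, we may assume that the restriction
$\Pic S\to\Pic E$ is injective. Then every curve in $S$ meets $E$.

(1) Suppose $N(b)\neq0$ and $b\cdot e_i<0$. Then $t=E\cdot b\geq1$, some
$Z\in\cZ_{nb}$ passes through $t-1$ general points, and $e_i$ is a component
of $Z$. As $e_i$ meets $E$ in the single point $p_i$, Lemma
\ref{lem:finite}(2) forces $t=1$. Then $D=p_i$, so $nb$ and $ne_i$ have the
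same restriction to $E$. Hence $b=e_i$.

(2) Here $t=2$. The members of $|n(H-e_1)|$ are sums of members of the pencil
$|H-e_1|$. Let $F$ be the member of the pencil through $q_1$. By Lemma
\ref{lem:irr}, the only map to be counted is the degree $n$ cover of $F$
totally ramified over the two points of $F\cap E$. The $n$ choices of the
marking over $q_1$ give isomorphic maps. By Proposition \ref{prop:H2}(2) we
have $\tau=F|_E$, that is, $\eta=0$. So \eqref{eqn:N} equals $1$.

(3) Every stable map of class $ne_i$ factors through the weighted projective
line $\pi^{-1}(e_i)\cong\PP(1,n)$. This stack has $H_2\cong\ZZ$, which
injects into $H_2(S)$. So all these maps have the same class in $H_2(\cX)$.
One of them is the cover $f_0:\PP^1\to\PP(1,n)$ totally ramified over the
stacky point $\infty$ and over an ordinary point $0$. It has $\tau=p_i$, so
$\eta=0$. By \eqref{eqn:N}, we have to show that
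\begin{equation}\label{eqn:cover}
\int_{[\Mbar_{0,0}(\PP(1,n),\,ne_i)]\vir}
e\bigl(H^1(f^*\cO_{e_i}(-1))\bigr)=\frac{(-1)^{n-1}}{n^2}.
\end{equation}
This is the familiar relative multiple cover contribution (compare
\cite{GPS}). We verify it by localization \cite{GrP}, choosing the
linearization as in \cite{Man}.

Let $\CC^*$ act with fixed points $0$ and $\infty$, and give $\cO_{e_i}(-1)$
weight zero at $\infty$. Consider a fixed stable map. If a connected
component of the preimage of $\infty$ meets two noncontracted branches, the
normalization sequence gives a trivial subbundle of weight zero in $H^1$,
and the contribution vanishes. Otherwise, by stability, the preimage of
$\infty$ consists of smooth points. By \eqref{eqn:contact} it is then a single
point with ramification index $n$. Using stability again, the map is $f_0$.

Normalize the action so that the domain of $f_0$ has tangent weight $1$ over
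$0$. The weights on $H^0(f_0^*T_{\PP(1,n)})$ are $-1,0,1,\dots,n$, and the
first three come from automorphisms of the domain. The weights on
$H^1(f_0^*\cO_{e_i}(-1))$ are $-1,\dots,-(n-1)$. The map $f_0$ has $n$
automorphisms. Its contribution is therefore
$$
\frac1n\cdot\frac{(-1)^{n-1}(n-1)!}{n!},
$$
which proves \eqref{eqn:cover}.
\end{proof}

\section{Invariance under Noncommutative Deformation}\label{sec:inv}

\subsection{Genus Zero}

We now apply the two relations used by G\"ottsche and Pandharipande
\cite{GP} for blowups of the plane.

\begin{prop}\label{prop:zero}
For every pair and every $b\in\Pic S$, we have $N(b)=N^S(b)$.
\end{prop}

\begin{proof}
For $n=1$ the system $J$ is $I^S$. So Lemmas \ref{lem:blowup} and
\ref{lem:initial} hold for $N^S$ as well as for $N$. By Lemma
\ref{lem:blowup} we may assume that the pair is of type (a) with $r\geq1$.
It then suffices to show that the WDVV equations, which hold by Corollary
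\ref{cor:system}, determine $N$ from Lemma \ref{lem:initial}.

Fix an index $i$. For a class $b$ put
$$
k=E\cdot b-1,\qquad d=H\cdot b,\qquad u=e_i\cdot b,
$$
and use the same letters with subscripts for $b_1$ and $b_2$. The WDVV
equation for the insertions $(H,H,\pt,\pt)$ reads, for $k\geq3$,
\begin{equation}\label{eqn:W1}
N(b)=\sum_{b_1+b_2=b}N(b_1)N(b_2)\,(b_1\cdot b_2)
\left[d_1d_2\binom{k-3}{k_1-1}-d_1^2\binom{k-3}{k_1}\right].
\end{equation}
The equation for $(H,H,e_i,e_i)$ reads, for $k\geq1$,
\begin{equation}\label{eqn:W2}
(d^2-u^2)N(b)=\sum_{b_1+b_2=b}N(b_1)N(b_2)\,(b_1\cdot b_2)
\binom{k-1}{k_1}\,d_1u_2\,(d_1u_2-d_2u_1).
\end{equation}

If $N(b)\neq0$, then $nb$ is effective, so $d\geq0$. If moreover $d=0$, then
$b$ is a nonzero sum of exceptional curves, and it is one of the $e_j$ by
Lemma \ref{lem:initial}(1). Thus $N$ is known for $d\leq0$.

Terms with $d_1=0$ vanish in both equations. In a nonzero term with $d_2=0$
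we have $b_2=e_j$ and $k_1=k-1$. There is no such term in \eqref{eqn:W1},
because both binomial coefficients vanish. In \eqref{eqn:W2} we must have
$j=i$, and the term is $(u+1)d^2N(b-e_i)$. In all the remaining terms
$0<d_1,d_2<d$.

Write $b=dH-\sum a_je_j$ with $d\geq1$ and $k\geq0$. By Lemma
\ref{lem:initial}(1) we may assume that all $a_j\geq0$. We use induction on
$d$, and for fixed $d$ on $\sum a_j$. If $b=H$, then \eqref{eqn:W2} gives
$N(H)=N(H-e_1)=1$. If $b=dH$ with $d\geq2$, then $k\geq3$, and \eqref{eqn:W1}
expresses $N(b)$ through classes of smaller degree. If some $a_i>0$, we apply
\eqref{eqn:W2} to the class $b+e_i$ and obtain
$$
a_i\,d^2N(b)=\bigl(d^2-(a_i-1)^2\bigr)N(b+e_i)
-(\text{terms with }0<d_1,d_2<d).
$$
The right hand side is known by induction.
\end{proof}

\subsection{All Genera}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The vanishing statement is Proposition \ref{prop:div}. By Corollary
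\ref{cor:system} and Proposition \ref{prop:zero}, $J$ is a Gromov-Witten
system with $N_J=N^S$. Proposition \ref{prop:Tel} gives $J=I^S$. In view of
\eqref{eqn:J}, this is the required formula.
\end{proof}

\section{Curves Everywhere Tangent to an Anticanonical Curve}
\label{sec:count}

\subsection{The Enumerative Formula}

Let $S$ be a del Pezzo surface, and suppose that $E\cdot\beta=nt$ with
$t\geq3$. For $L\in\Pic E$ with $nL=\beta|_E$, let $R(\beta,L)$ be the number
of irreducible rational curves in $|\beta|$ such that
\begin{itemize}
\item the curve passes through $t-1$ given general points;
\item it meets $E$ in exactly $t$ points, and at each of them it has a single
branch, of contact order $n$;
\item the sum of these $t$ points has class $L$.
\end{itemize}

\begin{coro}\label{cor:count}
Let $\chi$ be a character of $E[n]$ of order $n$. If $\beta\notin n\Pic S$,
then $\sum_\eta\chi(\eta)R(\beta,L+\eta)=0$. If $\beta=nb$, then
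$$
\sum_{\eta\in E[n]}\chi(\eta)\,R(nb,\,b|_E+\eta)
=(-1)^{(n-1)t}\,n^{2t-4}\,N^S(b).
$$
\end{coro}

\begin{proof}
The normalization of such a curve lifts uniquely to $\cX$. The lift is
transverse to $\cE$, and has class $(\beta,L)$ by Proposition
\ref{prop:H2}(2). By Lemma \ref{lem:finite}(1) it has exactly one point over
each $q_i$. Since $E$ is ample, Lemma \ref{lem:irr} shows that $R(\beta,L)$
is the genus zero invariant of class $(\beta,L)$ with $t-1$ point insertions.
Extend $\chi$ to a character of $H_2(\cX)$ and apply Theorem \ref{thm:main}.
\end{proof}

If $n$ is prime, every nontrivial character of $E[n]$ has order $n$. Fourier
inversion then shows that $R(\beta,L)$ is independent of $L$ when
$\beta\notin n\Pic S$, and that
$$
R(nb,\,b|_E)-R(nb,\,b|_E+\eta)=(-1)^{(n-1)t}\,n^{2t-4}\,N^S(b)
\qquad(\eta\neq0).
$$
For $S=\PP^2$ and $b=dH$ this is \eqref{eqn:plane}.

\subsection{Examples}

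We end with three cases in which the left hand side of \eqref{eqn:intro} can
be found directly. They are not used in the proofs.

\smallskip
\emph{Conics.} Take $S=\PP^2$, $n=2$ and $d=1$. A conic with three collinear
points of contact is a double line, so $R_0=0$. For each of the three
nonzero $\eta$, the contact conics form a family parametrized by $\PP^2$,
with equations quadratic in the parameters. So $R_\eta=4$, and
$R_0-R_\eta=-4$, as in \eqref{eqn:plane}.

\smallskip
\emph{Cubics.} Take $S=\PP^2$, $n=3$ and $d=1$. The triple cover of $\PP^2$
branched along $E$ is a cubic surface. Each curve lifts to it in three ways,
and the two given points lift in nine ways. Through two general points of
the surface pass $12$ rational plane sections, which have $\eta=0$, and $72$
twisted cubics, which have $\eta\neq0$. The monodromy of plane cubics
permutes the eight nonzero $\eta$ transitively. Hence $R_0=36$ and
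$R_\eta=27$, and the difference is $3^2$.

\smallskip
\emph{Genus one.} Take $g=m=1$, $b=0$ and $\gamma\in H^2(S)$. All maps have
class zero, since $H_2(B\mu_n)=0$. The component $\Mbar_{1,1}\times\cX$
contributes $-E\cdot\gamma/(24n)$. The maps to $\cE$ given by nontrivial
$\mu_n$-torsors form a space of degree $(n^2-1)/n$ over
$\Mbar_{1,1}\times E$, and contribute $-(n^2-1)E\cdot\gamma/(24n)$. The sum
is $-nE\cdot\gamma/24$, which is $n$ times the invariant of $S$.

\end{document}
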